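\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Reconstructing arbitrary pseudo-Anosov flows]{Reconstructing arbitrary pseudo-Anosov flows from bifoliated planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which group actions on bifoliated planes come from pseudo-Anosov flows on closed $3$-manifolds. The three conditions that Mann and Taylor use for transitive flows on orientable manifolds suffice in general, and none of them is redundant. They can also be replaced by two elementary properties of translates of arcs and open sets. The flow is built directly from the action by means of a real cocycle.
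\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\PP$ is a \emph{bifoliated plane}: a copy of $\RR^2$ carrying a horizontal foliation $\FF^h$ and a vertical foliation $\FF^v$, transverse away from a discrete set of common prong singularities. Groups act on $\PP$ by homeomorphisms that preserve each foliation. Infinite product regions are allowed.

If $\phi$ is a pseudo-Anosov flow on a closed $3$-manifold $M$, the orbits of its lift to $\widetilde M$ form such a plane, the \emph{orbit space}, on which $\pi_1(M)$ acts \cite{Bar,FM}. The reconstruction problem is to recognize these actions intrinsically. Barthelm\'e--Fenley--Mann \cite{BFM} and Baik--Wu--Zhao \cite{BWZ} treated actions that preserve an orientation along the leaves. Mann and Taylor \cite[Theorem 1.1]{MT} gave three conditions that characterize the actions of \emph{transitive} flows on \emph{orientable} manifolds, for planes without horizontal infinite product regions. They could dispense with transitivity when leafwise orientations are preserved \cite[Theorem 1.2]{MT}. B\'eguin and Iakovoglou \cite{BI} realized orientation-preserving actions on nonsingular planes that have an invariant Markovian family of rectangles. None of these results covers, for example, a nontransitive flow with an odd prong.

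We solve the problem without restriction on the plane, the manifold or the flow.

\begin{theorem}\label{th:main}
For an action of a group $G$ on a bifoliated plane $\PP$, the following are equivalent.
\begin{enumerate}
\item There is a pseudo-Anosov flow $\phi$ on a closed $3$-manifold $M$, with $\pi_1(M)=G$, whose orbit space is equivariantly isomorphic to $\PP$.
\item The action has the closing property, uniformly hyperbolic fixed points, and the finite rectangle condition.
\item The group $G$ is torsion-free and the action has the following two properties.
\begin{itemize}
\item \emph{Finite nesting:} if $U\subset\PP$ is open and nonempty and $K\subset\PP$ is compact, then $gU\subset K$ for only finitely many $g\in G$.
\item \emph{Compression:} some compact set $K\subset \PP$ contains a translate of every compact arc of every leaf.
\end{itemize}
\end{enumerate}
\end{theorem}

The conditions in (2) are those of \cite{MT}; we recall them in Definition~\ref{def:three}. The manifold is orientable exactly when $G$ preserves an orientation of $\PP$, and the flow is transitive exactly when $G$ has a dense orbit. So the theorem contains both theorems of Mann and Taylor. As in their work, flows are topological.

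Condition (3) mentions neither fixed points nor rectangles. It is in the spirit of Bowditch's characterization of hyperbolic groups \cite{Bow} and of Thurston's extended convergence groups \cite{Thu}. The construction behind it allows torsion.

\begin{theorem}\label{th:cocycle}
Let any group $G$ act on $\PP$ with finite nesting and compression. Then there is a continuous function $c\colon G\times\PP\to\RR$ such that
\[
g(x,t)=(gx,\,t-c(g,x))
\]
defines a properly discontinuous and cocompact action on $\PP\times\RR$.
\end{theorem}

Condition (3) is also easy to check for the strong Markovian actions of Iakovoglou \cite{Iak} (Definition~\ref{def:markov}).

\begin{corollary}\label{cor:markov}
Every strong Markovian action on a bifoliated plane is the orbit space action of a pseudo-Anosov flow on a closed $3$-manifold.
\end{corollary}

The nonsingular, orientation-preserving case is proved in \cite{BI}, which also realizes the family as a Markov partition. The singular, orientation-preserving case is announced in \cite{BI,Iak} for a later paper.

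Finally, one might hope to shorten the list in (2). This is not possible.

\begin{proposition}\label{prop:sharp}
None of the three conditions in Theorem~\ref{th:main}(2) follows from the other two. Moreover, uniformly hyperbolic fixed points cannot be weakened to hyperbolic fixed points, and the closing property is needed even on planes without infinite product regions.
\end{proposition}

\subsection{Outline and strategy of proof}
Transitivity enters \cite{MT} through veering triangulations, and we use neither these nor branched covers. In Section~\ref{sec:rect} we derive finite nesting from closing and uniform hyperbolicity. In Section~\ref{sec:dich} we show that finite nesting gives a direction of time: long returns to a compact set are either forward or backward. The idea that closing and uniform hyperbolicity yield a proper action comes from \cite[Theorem 1.10]{BFM}. Propositions~\ref{prop:nesting} and~\ref{prop:arcs} give a version of that result which needs no orientations.

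In Section~\ref{sec:cocycle} we define $c(g,x)$ by counting the visits of an orbit to a compact set that lie in the future of $x$ and in the past of $gx$. This is a weighted form of the usual cocycle of an almost invariant set. Presenting a flow by a cocycle is familiar from the geodesic flow of a hyperbolic group (see \cite{Tan}) and from Nekrashevych's Smale flows \cite{Nek}. Section~\ref{sec:flow} shows that the resulting flow is pseudo-Anosov and completes the proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:markov}. Section~\ref{sec:examples} proves Proposition~\ref{prop:sharp}.

\section{Rectangles and nesting in bifoliated planes}\label{sec:rect}

Identify $\PP$ with $\RR^2$ and let $d$ be the Euclidean metric. A sequence of sets is \emph{bounded} if its union is. A singularity has $k\geq3$ prongs in each foliation, and a leaf contains at most one singularity. We regard regular points as having $k=2$ prongs. An \emph{arc} is a compact arc contained in a leaf.

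We use the following classical facts (see \cite[Proposition 2.5]{Iak}). A leaf is a properly embedded union of $k$ rays, and its complement has $k$ components. In particular, two points of a leaf bound a unique arc. A horizontal leaf and a vertical leaf have at most one common point.

\subsection{Rectangles and polygons}
A \emph{rectangle} is a subset of $\PP$ identified with $[0,1]^2$ by a homeomorphism respecting the foliations. It may have singularities on its boundary. Its \emph{segments} are the sets $[0,1]\times\{t\}$ and $\{t\}\times[0,1]$. By the facts above, a leaf that meets a rectangle does so in a single segment. It follows that two rectangles that meet do so in a subrectangle of each, possibly degenerate.

A \emph{polygon} centered at a point $z$ with $k$ prongs is a closed neighborhood of $z$ modeled on the preimage of a centered square under $w\mapsto w^{k/2}$. It is a union of $2k$ rectangles with a corner at $z$, its \emph{quadrants}. Two adjacent quadrants form a rectangle, called a \emph{half}. The frontier of the polygon consists of $k$ horizontal and $k$ vertical \emph{sides}. The polygons centered at $z$ form a neighborhood basis. A leaf meets a polygon in a connected set, and a leaf containing a side misses the interior.

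\begin{lemma}\label{lem:rect}
\leavevmode
\begin{enumerate}
\item[(a)] If a rectangle $T$ has a horizontal segment and a vertical segment in the interior of a polygon $N$, then $T\subset N$.
\item[(b)] Let $K$ be compact and $\delta>0$. There is a finite set of rectangles with the following property: any rectangle that contains a horizontal arc and a vertical arc, both in $K$ and of diameter at least $\delta$, contains a member of this set.
\item[(c)] Let $Q,R_1,\dots,R_m$ be rectangles and let $g_n$ be automorphisms of $\PP$ with $g_nQ\subset\bigcup_i R_i$. Then for some $i$ and some rectangle $Q'\subset Q$, we have $g_nQ'\subset R_i$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T$ met a vertical side of $N$, the leaf containing that side would cross the given horizontal segment, and so would meet the interior of $N$. The same applies to horizontal sides. Thus the connected set $T$ misses the frontier of $N$.

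(b) Cover $K$ by the interiors of finitely many polygons of diameter less than $\delta/2$, and list the leaves containing their sides. A horizontal arc in $K$ of diameter at least $\delta$ meets the interiors of two disjoint polygons of the cover. It therefore meets a vertical side of each, and so two distinct vertical leaves of the list. Similarly the vertical arc meets two horizontal leaves of the list. These four leaves cut out a subrectangle, for which there are finitely many possibilities.

(c) Identify $Q$ with $[0,1]^2$. It is covered by the subrectangles $Q\cap g_n^{-1}R_i$, so one of them has area at least $1/m$. That one contains a square of the grid of mesh $1/(2m)$. Some index and some square occur for infinitely many $n$.
\end{proof}

\subsection{The three dynamical conditions}
A rectangle $R'$ is \emph{above} $R$, and $R$ is \emph{below} $R'$, if the vertical leaves meeting $R'$ form a proper subset of those meeting $R$, and the horizontal leaves meeting $R$ form a proper subset of those meeting $R'$. Thus $R'$ is thinner and taller. A sequence of rectangles is \emph{ascending} (resp.\ \emph{descending}) if each term is above (resp.\ below) the previous one. If $gR$ is above $R$, then $g$ preserves a vertical leaf and a horizontal leaf meeting $R$, so it fixes a point of $R$.

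\begin{definition}[{\cite[Section 2.2]{MT}}]\label{def:three}
Let $G$ act on $\PP$.
\begin{itemize}
\item The \emph{finite rectangle condition} asks for a finite set $\mathcal R$ of rectangles whose translates cover $\PP$. Each $R\in\mathcal R$ must be covered by finitely many translates of members of $\mathcal R$ that are above $R$, and also by finitely many that are below $R$.
\item The action has \emph{hyperbolic fixed points} if, whenever $g\neq1$ fixes $x$, it is a topological contraction of one leaf through $x$ and an expansion of the other. They are \emph{uniformly} hyperbolic if, in addition, every ascending (resp.\ descending) sequence of translates of one rectangle intersects in a single vertical (resp.\ horizontal) arc.
\item The \emph{closing property} asks that each point $z$ have arbitrarily small neighborhoods $V\subset U$ as follows. If $z$ is regular, every $g$ with $gV\cap V\neq\emptyset$ fixes a point of $U$. If $z$ is singular, let $C$ be a component of $V\smallsetminus(\FF^h(z)\cup\FF^v(z))$. Then every $g$ with $gC\cap C\neq\emptyset$ fixes $z$, or fixes a point in the component of $U\smallsetminus(\FF^h(z)\cup\FF^v(z))$ that contains $C$ or in an adjacent one.
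\end{itemize}
\end{definition}

\begin{proposition}\label{prop:nesting}
If the action has the closing property and uniformly hyperbolic fixed points, then $G$ is torsion-free and the action has finite nesting.
\end{proposition}

\begin{proof}
A periodic homeomorphism of the plane has a fixed point \cite{CK}, and this point cannot be hyperbolic. So $G$ is torsion-free.

If finite nesting fails, there are distinct $g_n$, a rectangle $Q$ and a compact set $K$ with $g_nQ\subset K$. For each $z\in K$, choose a polygon $N$ centered at $z$, then neighborhoods $V\subset U\subset N$ as in the closing property, and then a polygon centered at $z$ inside $V$. Finitely many of these last polygons cover $K$. Apply Lemma~\ref{lem:rect}(c) to their quadrants. After shrinking $Q$ and passing to a subsequence, all $g_nQ$ lie in one quadrant $S$ of one of them, with center $z$ say. We may also assume that the maps $g_n\colon Q\to S$ all have the same effect on the orientations of the two coordinates.

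For $n<m$, the element $g=g_mg_n^{-1}\neq1$ sends $g_nQ$ to $g_mQ$. By the closing property it fixes a point $p$ of a rectangle $R\supset S$. Here $R=N$ if $z$ is regular, and $R$ is one of the two halves of $N$ containing $S$ if $z$ is singular.

We claim that $gR$ is above or below $R$. The subrectangle $R\cap g^{-1}R$ contains $g_nQ$ and $p$. On it, in the coordinates of $R$, the map $g$ is a product of two monotone maps. These are increasing, because they are so on $g_nQ$. Hence $g$ preserves two adjacent prongs at $p$, one horizontal and one vertical, and therefore all prongs at $p$. By hyperbolicity, one of $g^{\pm1}$ maps the horizontal segment of $R$ through $p$ properly into itself, and the other does so for the vertical segment. This proves the claim.

Thus $g_m^{-1}R$ is above or below $g_n^{-1}R$. Color the pair $n<m$ by the choice of $R$ and by which of these occurs. Ramsey's theorem gives an infinite ascending or descending sequence of translates of one rectangle. All its terms contain $Q$, contrary to uniform hyperbolicity.
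\end{proof}

\section{Forward and backward sequences}\label{sec:dich}

In this section $G$ acts on $\PP$ with finite nesting. We write $g_n\to\infty$ if each element of $G$ occurs only finitely often in the sequence.

\subsection{Properness on arcs}

\begin{proposition}\label{prop:arcs}
Let $g_n\to\infty$, and let $\alpha_n$ be arcs such that $(\alpha_n)$ and $(g_n\alpha_n)$ are bounded. Then $\min\{\diam\alpha_n,\diam g_n\alpha_n\}\to0$.
\end{proposition}

\begin{proof}
Call a sequence of arcs $\beta_n$ \emph{bad} if $\diam\beta_n$ and $\diam g_n\beta_n$ are both bounded away from $0$. Write $\|\beta_n\|=\max\{\diam\beta_n,\diam g_n\beta_n\}$. We pass to subsequences freely, and suppose that the $\alpha_n$ are horizontal and bad. Let $K$ be a compact set containing all $\alpha_n$ and $g_n\alpha_n$. Choose finitely many polygons and $\eta>0$ so that the closed $4\eta$-ball about any point of $K$ lies in the interior of one of them.

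\smallskip
\emph{Step 1: we may assume $\|\alpha_n\|<\eta$.}
Cover $K$ by finitely many rectangles of diameter less than $\eta/2$. Each meets $\alpha_n$, and $g_n\alpha_n$, in a connected set. So $\alpha_n$ can be cut into a bounded number of consecutive pieces $\beta_n$ with $\|\beta_n\|<\eta/2$. We may assume that this number is constant, and that the diameters of the pieces and of their images converge.

Some piece has positive limiting diameter, and the image of some piece has positive limiting diameter. Choose two such pieces as close together as possible; they may coincide. Replace $\alpha_n$ by their union with the pieces between them. The new sequence is bad. Only one of its pieces, and only one of their images, has positive limiting diameter. Hence $\|\alpha_n\|<\eta$ for large $n$.

We may now assume that the closed $3\eta$-neighborhoods of $\alpha_n$ and $g_n\alpha_n$ lie in the interiors of fixed polygons $A$ and $B$.

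\smallskip
\emph{Step 2: we may assume that $\alpha_n$ lies in a half of $A$ whose two quadrants share a vertical prong.}
This is automatic if $\alpha_n$ misses the center $z$ of $A$, so suppose $z\in\alpha_n$ for all $n$. On each horizontal prong at $z$, take an initial arc $\rho_n$ with $\|\rho_n\|=\eta$. These arcs cover $\alpha_n$. We may assume that their diameters, and those of their images, converge.

Call a prong of the first kind if $\lim\diam\rho_n>0$, and of the second kind if $\lim\diam g_n\rho_n>0$. Every prong is of at least one kind, and both kinds occur because $(\alpha_n)$ is bad. Going around $z$, we find two consecutive horizontal prongs, one of each kind. Replace $\alpha_n$ by the union of their two arcs. This is a bad sequence lying on a side of a half, as required. The closed $2\eta$-neighborhoods of $\alpha_n$ and $g_n\alpha_n$ still lie in the interiors of $A$ and $B$.

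\smallskip
\emph{Step 3: the contradiction.}
The arc $\alpha_n$ is a side of a subrectangle of that half whose opposite side lies on the frontier of $A$. The vertical sides of this subrectangle have diameter greater than $\eta$. Cutting it down, we obtain a rectangle $T_n$ with horizontal side $\alpha_n$ and a vertical side $\tau_n$ such that $\|\tau_n\|=\eta$. By Lemma~\ref{lem:rect}(a), $T_n\subset A$ and $g_nT_n\subset B$.

If $\diam\tau_n=\eta$ infinitely often, then by Lemma~\ref{lem:rect}(b) infinitely many $T_n$ contain one rectangle $Q$, and $g_nQ\subset B$. Otherwise $\diam g_n\tau_n=\eta$ infinitely often. Then infinitely many $g_nT_n$ contain one rectangle $Q$, and $g_n^{-1}Q\subset A$. Both cases contradict finite nesting.
\end{proof}

\subsection{The direction of time}

\begin{definition}
A \emph{return sequence} is a sequence $(g_n,x_n)$ in $G\times\PP$ such that $g_n\to\infty$ and both $(x_n)$ and $(g_nx_n)$ are bounded. Its \emph{inverse} is $(g_n^{-1},g_nx_n)$. It \emph{contracts} a foliation if $\diam g_n\alpha_n\to0$ for every bounded sequence of arcs $\alpha_n\ni x_n$ of that foliation. It is \emph{forward} if it contracts $\FF^v$ and its inverse contracts $\FF^h$. It is \emph{backward} if its inverse is forward.
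\end{definition}

A return sequence and its inverse cannot contract the same foliation, so no sequence is both forward and backward. It is also immediate from the definition that forward sequences compose. That is, if $(g_n,x_n)$ and $(h_n,g_nx_n)$ are forward, then so is $(h_ng_n,x_n)$. This remains true if one of the two factors is a constant element of $G$. The same holds for backward sequences.

\begin{proposition}\label{prop:dich}
Every return sequence has a forward or a backward subsequence.
\end{proposition}

\begin{proof}
Fix one of the foliations. Take arcs $\alpha_n$ of it, starting at $x_n$, with $\max\{\diam\alpha_n,\diam g_n\alpha_n\}=1$. By Proposition~\ref{prop:arcs}, after passing to a subsequence and possibly to the inverse, $\diam\alpha_n=1$ and $\diam g_n\alpha_n\to0$. We claim that the sequence then contracts this foliation.

Otherwise, along a subsequence, there are $\delta>0$ and bounded arcs $\beta_n$ from $x_n$ to points $b_n$ with $d(g_nx_n,g_nb_n)=\delta$. Taking $b_n$ to be the first such point makes $(g_n\beta_n)$ bounded. So $\diam\beta_n\to0$ by Proposition~\ref{prop:arcs}. Choose $a_n\in\alpha_n$ with $d(a_n,x_n)\geq1/2$. The arc from $a_n$ to $b_n$ lies in $\alpha_n\cup\beta_n$, and it contradicts Proposition~\ref{prop:arcs}.

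Thus, along a subsequence, each foliation is contracted by the sequence or by its inverse. It remains to show that one return sequence cannot contract both. If it did, we could assume that all $x_n$ lie in one rectangle $T$ and that $g_nx_n\to y$. The images of the two segments of $T$ through $x_n$ would eventually lie in the interior of a polygon $N$ centered at $y$. Then $g_nT\subset N$ by Lemma~\ref{lem:rect}(a), contrary to finite nesting.
\end{proof}

In particular, a return sequence with no backward subsequence is forward, and vice versa.

\subsection{Comparing the hypotheses}

\begin{lemma}\label{lem:compress}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose the action has compression, with compact set $K$. Then for each $x\in\PP$ there is a forward sequence $(k_n,x)$ with $k_nx\in K$, and also a backward one.
\item[(b)] Let $\mathcal R$ be a finite set of rectangles. Suppose each point of $\PP$ lies in all terms of an infinite ascending sequence, and of an infinite descending sequence, of translates of members of $\mathcal R$. Then the action has compression. In particular, the finite rectangle condition implies compression.
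\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exhaust a vertical ray from $x$ by increasing arcs $\alpha_n\ni x$, and choose $k_n$ with $k_n\alpha_n\subset K$. Since the ray is unbounded, $k_n\to\infty$. The bounded arcs $k_n\alpha_1$ are not contracted by $k_n^{-1}$, so no subsequence of $(k_n,x)$ is backward. Hence it is forward. A horizontal ray gives a backward sequence.

(b) Let $\alpha$ be a vertical arc and $x\in\alpha$. There are $R\in\mathcal R$ and an ascending sequence $k_n^{-1}R$ of rectangles containing $x$. The vertical segment $\tau$ of $k_1^{-1}R$ through $x$ satisfies $k_n\tau\subset R$ for all $n$. As in (a), the sequence $(k_n,x)$ is forward. So $k_n\alpha$ eventually lies in the closed $1$-neighborhood of $\bigcup\mathcal R$. Horizontal arcs are treated with descending sequences.
\end{proof}

The converse of Proposition~\ref{prop:nesting} also holds, with no compactness assumption.

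\begin{proposition}\label{prop:converse}
If $G$ is torsion-free and acts with finite nesting, then the action has uniformly hyperbolic fixed points and the closing property.
\end{proposition}

\begin{proof}
Let $g\neq1$ fix $x$. After possibly inverting $g$, a subsequence of $(g^n,x)$ is forward. A positive power of $g$ preserves every prong at $x$. It must then move all points of the vertical prongs toward $x$, and all points of the horizontal prongs away from $x$. So $x$ is hyperbolic. If an ascending or descending sequence $g_nR$ does not intersect in an arc, its terms contain a common rectangle $Q$. Then $g_n^{-1}Q\subset R$, contrary to finite nesting.

For closing at $z$, let $N$ be a polygon centered at $z$ that lies in the interior of a larger one $N'$. We show that $U=N$ works when $V$ is a small enough polygon centered at $z$. If not, there are elements $g_n$ for which the conclusion fails, and points $x_n\to z$ with $g_nx_n\to z$. If $z$ is regular, put $S=H=N$. If $z$ is singular, we may assume that all $x_n$ and $g_nx_n$ lie in the interior of one quadrant $S$ of $N$. In that case let $H$ be the half formed by $S$ and its neighbor across a horizontal prong. No $g_n$ fixes $z$, so $g_n\to\infty$. Passing to a subsequence and possibly inverting, we may assume that $(g_n,x_n)$ is forward. Let $n$ be large.

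The image under $g_n$ of the vertical segment of $H$ through $x_n$ is a short arc through $g_nx_n$. It lies in $N$, hence in $H$. So $g_n$ maps the interval of horizontal leaves meeting $H$ into itself, and preserves one of them.

Let $\beta$ be the horizontal segment of $S$ through $g_nx_n$. Then $g_n^{-1}\beta$ is a short arc through $x_n$, and we claim that it lies in $S$. Otherwise $z$ is singular and this arc reaches $\FF^v(z)$. Let $T\subset S$ be the rectangle with opposite corners $x_n$ and $z$. Both sides of $T$ at $x_n$ are mapped by $g_n$ into $N$, so $g_nT\subset N'$ by Lemma~\ref{lem:rect}(a). This forces $g_nz=z$, a contradiction.

Hence $g_n$ also preserves a vertical leaf meeting $S$, and so it fixes a point of $H$. If $z$ is singular, that point is not on a leaf of $z$, since $g_nz\neq z$. Thus the conclusion of the closing property holds for $g_n$ after all.
\end{proof}

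\section{A cocycle with compact quotient}\label{sec:cocycle}

We now prove Theorem~\ref{th:cocycle}. Assume finite nesting and compression, and let $K$ be the compact set provided by compression.

\subsection{A continuous sign}

\begin{lemma}\label{lem:sign}
There is a function $s\colon G\times\PP\to[-1,1]$, continuous in the second variable, that is eventually $1$ along every forward sequence and eventually $-1$ along every backward sequence.
\end{lemma}

\begin{proof}
Let $L(x)$ be the component containing $x$ of the intersection of $\FF^v(x)$ with the closed unit ball about $x$. It is a compact tree of diameter at least $1$.

If $x_n\to x$, then any Hausdorff limit of the sets $L(x_n)$ lies in $L(x)$. Indeed, cover a ball about $x$ of radius $2$ by finitely many rectangles. Each meets $L(x_n)$ within a single vertical segment. So the limit is a connected set that contains $x$ and is covered by finitely many vertical leaves, and hence it lies in $\FF^v(x)$. Consequently the sets
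\[
O^+(g)=\{x:\diam gL(x)<\tfrac12\},\qquad O^-(g)=\{x:\diam g^{-1}L(gx)<\tfrac12\}
\]
are open. They are disjoint: if $x\in O^+(g)$ then $gL(x)\subset L(gx)$, so $g^{-1}L(gx)$ contains $L(x)$. Along a forward sequence we eventually have $x_n\in O^+(g_n)$, and along a backward one $x_n\in O^-(g_n)$.

Let $Z(g)=\PP\smallsetminus(O^+(g)\cup O^-(g))$. By Proposition~\ref{prop:dich}, no return sequence $(g_n,z_n)$ has $z_n\in Z(g_n)$ for all $n$. Set $s(g,x)=0$ on $Z(g)$, and
\[
s(g,x)=\pm\min\Bigl\{1,\ \inf_{z\in Z(g)}\bigl(d(x,z)+d(gx,gz)\bigr)\Bigr\}\qquad\text{for }x\in O^\pm(g),
\]
where $\inf\emptyset=\infty$. This is continuous in $x$. Along a return sequence the infimum is eventually at least $1$, since otherwise we would obtain a return sequence with $z_n\in Z(g_n)$.
\end{proof}

\subsection{The cocycle}
Choose a continuous, compactly supported function $f\colon\PP\to[0,1]$ equal to $1$ on $K$, and define
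\begin{equation}\label{eq:c}
c(g,x)=\frac12\sum_{h\in G}f(hx)\bigl(s(h,x)-s(hg^{-1},gx)\bigr).
\end{equation}

\begin{lemma}
For fixed $g$, and $x$ in a compact set, only finitely many $h$ contribute to \eqref{eq:c}. The function $c$ is continuous and satisfies $c(g'g,x)=c(g',gx)+c(g,x)$.
\end{lemma}

\begin{proof}
If infinitely many $h$ contributed, we would have a return sequence $(h_n,x_n)$ with $s(h_n,x_n)\neq s(h_ng^{-1},gx_n)$ for all $n$. Along a subsequence it is forward or backward, and then $(h_ng^{-1},gx_n)$ has the same type. This contradicts Lemma~\ref{lem:sign}. Continuity follows. Substituting $hg^{-1}$ for $h$ in the formula for $c(g',gx)$ gives
\[
c(g',gx)=\frac12\sum_{h\in G} f(hx)\bigl(s(hg^{-1},gx)-s(h(g'g)^{-1},g'gx)\bigr).
\]
Adding \eqref{eq:c} yields the identity.
\end{proof}

\begin{lemma}\label{lem:proper}
A return sequence is forward if and only if $c(g_n,x_n)\to+\infty$. It is backward if and only if $c(g_n,x_n)\to-\infty$.
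\end{lemma}

\begin{proof}
We have $c(g^{-1},gx)=-c(g,x)$. So by Proposition~\ref{prop:dich} it is enough to show that $c\to+\infty$ along a forward sequence $(g_n,x_n)$. Arguing along subsequences, we may assume that $x_n\to x$.

First, for large $n$ no term in the sum for $c(g_n,x_n)$ is negative. Otherwise, along a subsequence, there are $h_n$ with $f(h_nx_n)>0$ and
\[
s(h_n,x_n)<s(h_ng_n^{-1},g_nx_n).
\]
The right side exceeds $-1$. So, along a further subsequence, either $h_ng_n^{-1}$ is constant or $(h_ng_n^{-1},g_nx_n)$ is forward. Composing with $(g_n,x_n)$ shows that $(h_n,x_n)$ is forward. Then the left side is eventually $1$, which is impossible.

Second, Lemma~\ref{lem:compress}(a) gives infinitely many $k\in G$ with $f(kx)=s(k,x)=1$. Fix one. The sequence $(kg_n^{-1},g_nx_n)$ is backward, so
\[
\tfrac12 f(kx_n)\bigl(s(k,x_n)-s(kg_n^{-1},g_nx_n)\bigr)\longrightarrow1 .
\]
Infinitely many terms thus tend to $1$, and the others are nonnegative. Hence $c(g_n,x_n)\to+\infty$.
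\end{proof}

\subsection{Properness and compactness}

\begin{proof}[Proof of Theorem~\ref{th:cocycle}]
By the cocycle identity, $g(x,t)=(gx,t-c(g,x))$ is an action on $X=\PP\times\RR$. If infinitely many translates of a compact set met that set, there would be a return sequence along which $c$ is bounded. This is excluded by Proposition~\ref{prop:dich} and Lemma~\ref{lem:proper}. So the action is properly discontinuous.

Translation in $t$ commutes with $G$ and defines a flow $\phi$ on $M=X/G$. Let $C\subset M$ be a compact neighborhood of the image of $K\times\{0\}$. Since $k(x,c(k,x))=(kx,0)$, Lemmas~\ref{lem:compress}(a) and~\ref{lem:proper} show that every orbit of $\phi$ meets the interior of $C$ at arbitrarily large positive and negative times.

By compactness there is $T$ such that every point of $C$ returns to $C$ at some time in $[1,T]$. So the forward orbit of $C$ lies in the compact set $\phi^{[0,T]}(C)$. Every point of $M$ is on the forward orbit of a point of $C$. Hence $M=\phi^{[0,T]}(C)$ is compact.
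\end{proof}

\section{Recovering the flow}\label{sec:flow}

\subsection{The flow is pseudo-Anosov}
We use the definition of \cite[Definition 1.1.10]{BM}. Give $M$ a Riemannian metric. A \emph{reparametrization} is an increasing homeomorphism of $\RR$ fixing $0$. The $\epsilon$-local leaf or orbit of $p$ is the component containing $p$ of its intersection with the $\epsilon$-ball about $p$. A flow is \emph{pseudo-Anosov} if the following hold, together with the statements obtained by exchanging $W^s$ with $W^u$ and reversing time.
\begin{enumerate}
\item[(P1)] There are transverse $2$-dimensional foliations $W^s,W^u$, saturated by orbits and meeting along orbits, with prong singularities along finitely many periodic orbits.
\item[(P2)] For small $\epsilon>0$ there is $\delta>0$ as follows. If $q$ is in the $\delta$-local $W^s$-leaf of $p$, then for some reparametrization $\sigma$ the distance from $\phi^u(p)$ to $\phi^{\sigma(u)}(q)$ is less than $\epsilon$ for $u>0$, and tends to $0$ as $u\to+\infty$.
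\item[(P3)] For small $\epsilon>0$ there is $\delta>0$ as follows. If $q$ is in the $\epsilon$-local $W^s$-leaf of $p$ but not in its $\epsilon$-local orbit, then for every reparametrization $\sigma$ that distance exceeds $\delta$ for some $u<0$.
\end{enumerate}

\begin{proposition}\label{prop:pA}
In the setting of Section~\ref{sec:cocycle}, suppose that $G$ is torsion-free. Then $M$ is a closed $3$-manifold with $\pi_1(M)=G$, and $\phi$ is a pseudo-Anosov flow whose orbit space is equivariantly isomorphic to $\PP$.
\end{proposition}

\begin{proof}
Point stabilizers in $X$ are finite, hence trivial. So $M$ is a closed $3$-manifold with universal cover $X$ and deck group $G$, and the space of lifted orbits is $\PP$ with the given action. Let $W^s$ and $W^u$ be the quotients of $\FF^v\times\RR$ and $\FF^h\times\RR$. Their singular locus is a compact $1$-manifold made of orbits, so (P1) holds.

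We check (P2) and (P3) for $W^s$; the case of $W^u$ is symmetric. Lift the metric to $X$, and fix a compact set $D=K_0\times[-T,T]$ whose translates cover $X$. In both parts, lift $p$ to $(x,t)\in D$, and lift $q$ to a point $(y,t')$ in the local leaf of $(x,t)$. Let $\alpha$ be the vertical arc from $x$ to $y$, which may be a point.

\smallskip
\emph{Proof of \textup{(P2)}.}
Call a quantity \emph{small} if it tends to $0$ with $\delta$, uniformly in $p$ and $q$. Thus $\diam\alpha$ and $|t-t'|$ are small. For integers $n\geq0$ choose $g_n$ with $g_n(x,t+n)\in D$, taking $g_0=1$. Then $g_nx\in K_0$ and $|c(g_n,x)-n|\leq2T$. By Lemma~\ref{lem:proper} the sequence $(g_n,x)$ is forward, so $\diam g_n\alpha\to0$.

Moreover, $\sup_n\diam g_n\alpha$ is small. If not, there are $h_i\in G$ and vertical arcs $\alpha_i\ni x_i$ with
\[
x_i,\,h_ix_i\in K_0,\qquad c(h_i,x_i)\geq-2T,\qquad \diam\alpha_i\to0,
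\]
and with $\diam h_i\alpha_i$ bounded away from $0$. Along a subsequence, $h_i$ is constant or $(h_i,x_i)$ is forward. Both are impossible.

Put $t_0=t'$, and $t_n=t+n+c(g_n,y)-c(g_n,x)$ for $n\geq1$. Then for $n\geq 1$ the points $g_n(x,t+n)$ and $g_n(y,t_n)$ have the same $\RR$-coordinate. By proper discontinuity, the elements $k_n=g_{n+1}g_n^{-1}$ lie in a finite set depending only on $D$. The cocycle identity gives
\[
t_{n+1}-t_n-1=c(k_n,g_ny)-c(k_n,g_nx),
\]
with an additional term $t-t'$ when $n=0$. These numbers are therefore small uniformly in $n$, and they tend to $0$ as $n\to\infty$.

So for small $\delta$ there is a reparametrization $\sigma$ with $\sigma(n)=t_n-t'$ that is affine on each $[n,n+1]$, $n\geq 0$. For $u\in[n,n+1]$, the points $g_n(x,t+u)$ and $g_n(y,t'+\sigma(u))$ lie in a fixed compact set. Their $\PP$-coordinates differ by at most $\diam g_n\alpha$. Their $\RR$-coordinates differ by at most $|t_{n+1}-t_n-1|$, plus $|t-t'|$ when $n=0$. This proves (P2).

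\smallskip
\emph{Proof of \textup{(P3)}.}
Let $\epsilon$ be less than the injectivity radius of $M$. Cover $K_0$ by the interiors of finitely many polygons. Choose $\delta<\epsilon$ so that, whenever a point of $X$ is within $\delta$ of a point of $D$:
\begin{itemize}
\item their projections to $\PP$ lie in a common polygon of the cover; and
\item if the projections agree, the orbit segment joining the two points lies in the $\epsilon$-ball about the point of $D$.
\end{itemize}

Suppose that $\phi^u(p)$ and $\phi^{\sigma(u)}(q)$ are within $\delta$ for all $u<0$. By continuity and the choice of $\epsilon$, their lifts $(x,t+u)$ and $(y,t'+\sigma(u))$ are within $\delta$ for all $u\leq0$. Choose $g_n$ with $g_n(x,t-n)\in D$. Then $(g_n,x)$ is backward, by Lemma~\ref{lem:proper}. The points $g_nx$ and $g_ny$ lie in a common polygon of the cover, and hence so does the arc $g_n\alpha$. These bounded arcs are contracted by $g_n^{-1}$, so $\diam\alpha=0$. Thus $x=y$, and $q$ is in the $\epsilon$-local orbit of $p$.
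\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:nesting} and Lemma~\ref{lem:compress}(b) show that (2) implies (3). Theorem~\ref{th:cocycle} and Proposition~\ref{prop:pA} show that (3) implies (1).

That (1) implies (2) is \cite[Proposition 3.4]{MT}, which states that the orbit space action of any pseudo-Anosov flow on a compact manifold has the three properties. The nonorientable case of this also follows from the orientable one. Indeed, finite nesting and the finite rectangle condition pass from a subgroup of index two to the whole group. Since $M$ is aspherical, $\pi_1(M)$ is torsion-free, so Proposition~\ref{prop:converse} applies.
\end{proof}

\subsection{Markovian actions}

\begin{definition}[{see \cite[Definitions 1.3, 1.4 and 2.10]{Iak}}]\label{def:markov}
A faithful action of a countable torsion-free group is \emph{strong Markovian} if it preserves a set of rectangles, consisting of finitely many orbits, such that:
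\begin{enumerate}
\item[(i)] every compact set is covered by finitely many members;
\item[(ii)] if the interiors of two distinct members meet, one is above the other;
\item[(iii)] every point lies in all terms of a bi-infinite ascending sequence of members, and every infinite ascending or descending sequence of members intersects in an arc.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor:markov}]
The orientation-preserving subgroup of $G$ is also strong Markovian. By \cite[Theorem 1.5]{Iak} its action is Anosov-like; in particular, its nontrivial elements fix at most one point on any leaf. If $g\in G$ preserves a rectangle, then $g^2$ fixes the four corners. So $g^2=1$, and hence $g=1$.

Suppose that distinct elements $g_n$ send a rectangle $Q$ into a compact set. By (i) and Lemma~\ref{lem:rect}(c), we may assume that $g_nQ\subset R$ for one member $R$. The members $g_n^{-1}R$ are distinct and all contain $Q$. By (ii) and Ramsey's theorem, a subsequence is ascending or descending, contrary to (iii). This proves finite nesting. Compression follows from (iii) and Lemma~\ref{lem:compress}(b), so Theorem~\ref{th:main} applies.
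\end{proof}

\section{Independence of the three conditions}\label{sec:examples}

The trivial group has the closing property and uniformly hyperbolic fixed points, but fails the finite rectangle condition. The next two examples complete the proof of Proposition~\ref{prop:sharp}.

\subsection{An action without the closing property}
The pairs of distinct points of $\RR P^1$ form an annulus, foliated by the two coordinates. Its universal cover $\PP$ is the \emph{skew plane}, which has no infinite product regions. The rectangles of $\PP$ are the lifts of products $I\times J$ of disjoint closed intervals. The maps $x\mapsto2^kx+b$, with $k\in\ZZ$ and $b\in\ZZ[1/2]$, act diagonally on the annulus. Let $G$ be the group of all their lifts.

The translations $x\mapsto x+2^{-n}$ have lifts that tend to the identity and fix no point. So the closing property fails.

A nontrivial element of $G$ with a fixed point projects to a map with $k\neq0$, so its fixed points are hyperbolic. Suppose that an ascending sequence $g_nR$ does not intersect in an arc, and write its projection as $I_n\times J_n$. The $I_n$ decrease to a nondegenerate interval and the $J_n$ increase. The cross-ratio of the four endpoints is constant, so they converge to four distinct points. Hence the projections of $g_n$ converge in $\mathrm{PSL}_2(\RR)$, and those of $g_n^{-1}g_{n+1}$ tend to the identity. But $g_n^{-1}g_{n+1}R$ is above $R$, so this element has a fixed point and its multiplier is $2^k$ with $k\neq0$. This is a contradiction. Descending sequences are symmetric, so fixed points are uniformly hyperbolic.

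For a dyadic interval $I=[m2^k,(m+1)2^k]$, let $I^*$ be the complement in $\RR P^1$ of the concentric open interval of triple length. The rectangles $I\times I^*$ and $I^*\times I$ form two orbits and cover the annulus. Take $I=[0,1]$. Then $I\times I^*$ is covered by the rectangles $J\times J^*$, with $J$ a half of $I$, and these are above it. It is also covered by $[0,2]\times[0,2]^*$ together with the rectangles $J^*\times J$, where $J\subset[-2,-1]\cup[2,4]$ is dyadic of length $1/2$. These are below it. Exchanging the coordinates treats $I^*\times I$. Lifting to $\PP$ gives the finite rectangle condition.

\subsection{An action without uniformity}
Let $A$ be a hyperbolic automorphism of the torus with positive eigenvalues. The group $G=\ZZ^2\rtimes_A\ZZ$ acts on $\RR^2$, where we take the stable lines to be vertical. This is the orbit space action of a suspension flow, so it satisfies Theorem~\ref{th:main}(2).

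After replacing $A$ by a power, there is a horseshoe on two symbols in which the fixed point $0$ has itinerary $\cdots000\cdots$. Let $w$ have forward itinerary $1\,0\,1\,00\,1\,000\cdots$. Its $\omega$-limit set is infinite and lies in the stable leaf of $0$. All points on the stable leaf of $w$ have this same $\omega$-limit set. So that leaf contains no periodic point, differs from the stable leaf of $0$, and contains no forward recurrent point. A lift $\ell\subset\RR^2$ of it has trivial stabilizer in $G$.

Apply Denjoy's construction to the line of vertical leaves, replacing each translate of $\ell$ by a strip. We obtain an action on a product plane $\PP$ and an equivariant collapsing map $\pi\colon\PP\to\RR^2$. Fixed points of nontrivial elements lie off the strips and remain hyperbolic. Taking preimages of rectangles gives the finite rectangle condition. That condition also gives an ascending sequence of translates of one rectangle through a point of $\ell$. Their preimages all contain a rectangle in the strip, so uniformity fails.

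Suppose that the closing property fails at $z\in\PP$. Then there are $x_n\to z$ and $g_n\in G$ with $g_nx_n\to z$, such that no $g_n$ has a fixed point in a certain neighborhood of $z$. By closing in $\RR^2$, the $g_n$ have fixed points $q_n\to p=\pi(z)$ there. So $z$ lies in a strip, which we may take to be $\pi^{-1}(\ell)$. It is not an interior point, because $\ell$ has trivial stabilizer. Say it is on the right boundary.

For large $n$, the point $q_n$ then lies to the left of $\ell$, while $\pi(x_n)$ and $g_n\pi(x_n)$ lie on $\ell$ or to its right. After inverting, we may assume that $g_n$ expands horizontally and contracts vertically. Then $g_n\ell$ lies between $\ell$ and $g_n\pi(x_n)$, and it follows that $g_np\to p$. The image of $p$ in the torus is therefore forward recurrent, a contradiction. So this action has the closing property.

\medskip
Both examples live on very special planes. We do not know whether the closing property follows from the other two conditions when $\PP$ is neither a product nor the skew plane.

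\end{document}
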